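\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\rn}{\mathbf R^n}
\newcommand{\norm}[2]{\|#1\|_{#2}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\p}{\partial}
\newcommand{\De}{\Delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\cd}{\mathcal D}
\newcommand{\ck}{\mathcal K}

\begin{document}

\title[Magnetic Strichartz estimates]{Strichartz estimates for the magnetic Schr\"odinger equation without a parametrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Stefanov's global, scale invariant Strichartz estimates for the Schr\"odinger equation with a small time dependent vector potential, endpoint included. The magnetic term is treated as a perturbation of the free equation in a weighted $L^2$ space. The proof needs fewer assumptions, and it allows complex potentials and forcing in any dual Strichartz space.
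\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the decay of solutions to the Schr\"odinger equation in an external magnetic field. Once the terms of order zero in the magnetic Laplacian are moved to the right hand side, the Cauchy problem reads
\begin{equation}\label{eq:main}
\left|
\begin{array}{l}
\p_t u-i\De u+A(t,x)\cdot\nabla u=F,\qquad (t,x)\in[0,\infty)\times\rn,\\
u(0,x)=f(x).
\end{array}
\right.
\end{equation}
Throughout, $n\geq2$. The potential $A$ is small and depends on time, as happens for Schr\"odinger maps and for the Maxwell--Schr\"odinger system.

Write $L^qL^r$ for $L^q_tL^r_x$. Call $(q,r)$ \emph{admissible} if $2\le q\le\infty$, $2\le r<\infty$ and $2/q+n/r=n/2$. For $A=0$ and any two admissible pairs, the work of Strichartz \cite{Str}, Ginibre--Velo \cite{GV} and Keel--Tao \cite{KT} gives
\[
\norm{u}{L^qL^r}\le C\big(\norm{f}{L^2}+\norm{F}{L^{\tilde q'}L^{\tilde r'}}\big).
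\]
These estimates alone cannot absorb the derivative in $A\cdot\nabla u$. The usual remedy is to combine them with smoothing estimates in the sense of Kato \cite{Kato}, following Rodnianski--Schlag \cite{RS}. For magnetic potentials that decay away from a fixed point, this was done by Georgiev--Stefanov--Tarulli \cite{GST}, D'Ancona--Fanelli \cite{DF}, Erdo\u gan--Goldberg--Schlag \cite{EGS} and D'Ancona--Fanelli--Vega--Visciglia \cite{DFVV}, among others.

Stefanov \cite{St} proved global estimates under translation invariant assumptions, which allow the potential to move. His proof builds a parametrix with an exponential phase correction and expands it into multilinear operators. These are estimated by angular decompositions and stationary phase, and a continuity argument concludes. We know of no other proof of his theorem. Here we show that the smoothing method applies to his potentials as well, with a weight built from $A$ itself.

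\subsection{Strichartz estimates for the magnetic Schr\"odinger operator}

For a unit vector $\theta$, let
\[
|g|_\theta=\Big(\int_{\theta^\perp}\Big(\int_\R|g(y+\rho\theta)|\,d\rho\Big)^2dy\Big)^{1/2}.
\]
With $A_k$ denoting the Littlewood--Paley pieces of $A$, define
\[
[b]_k=2^{k(n-1)/2}\sup_\theta\int_0^\infty\big(4^k|b(t)|_\theta+|\p_tb(t)|_\theta\big)\,dt,
\qquad
\norm{A}{Y}=\sum_{k\in\Z}[A_k]_k.
\]
This norm is invariant under the scaling $A\mapsto\lambda A(\lambda^2t,\lambda x)$ for dyadic $\lambda$.

\begin{theorem}\label{theo:1}
Let $n\ge2$. There is $\ve=\ve(n)>0$ with the following property. Let $A=\sum_kA_k$ be a $\mathbf C^n$-valued potential with $\norm{A}{Y}\le\ve$, and let $(\tilde q,\tilde r)$ be admissible. For $f\in L^2$ and $F\in L^{\tilde q'}L^{\tilde r'}$, the problem \eqref{eq:main} has a unique solution $u\in C([0,\infty);L^2)$. For every admissible $(q,r)$,
\begin{equation}\label{eq:str}
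\norm{u}{L^qL^r}+\Big(\sum_k\norm{u_k}{L^qL^r}^2\Big)^{1/2}
\le C\big(\norm{f}{L^2}+\norm{F}{L^{\tilde q'}L^{\tilde r'}}\big).
\end{equation}
The constant depends only on $n$ and the two pairs. For $n\ge3$, it is independent of $(q,r)$.
\end{theorem}

\subsection{Stefanov's theorem}

Theorem 1 of \cite{St} assumes that $A$ is real and small in an intersection $Y_0\cap Y_1\cap Y_2\cap Y_3$, where $Y_1$ may be replaced by a larger space $\tilde Y_1$ if $n\ge4$. One of the terms in the $Y_0$ norm is $\norm{A}{L^2L^\infty}$. In our notation, the $Y_3$ norm is
\begin{align*}
&\sum_k2^{k(n+3)/2}\sup_\theta\int_0^\infty|A_k|_\theta\,dt\\
&\qquad+\sum_k2^{k(n-1)/2}\sup_\theta\int_0^\infty\big|\,|\p^2A_k|+|\p_tA_k|\,\big|_\theta\,dt.
\end{align*}
(The suprema over translations in \cite{St} have no effect on these norms.) Thus $\norm{A}{Y}\lesssim\norm{A}{Y_3}$, and the next statement contains both versions of that theorem. The spaces $Y_1$, $\tilde Y_1$ and $Y_2$ play no role.

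\begin{corollary}\label{cor:1}
Let $n\ge2$ and let $A$ be real, with $\norm{A}{L^2L^\infty}+\norm{A}{Y}$ sufficiently small in terms of $n$. Then the conclusions of Theorem \ref{theo:1} hold. In particular, for every Schwartz function $\psi(t,x)$,
\begin{multline*}
\norm{\psi}{L^qL^r}+\Big(\sum_k\norm{\psi_k}{L^qL^r}^2\Big)^{1/2}\\
\le C\big(\norm{\psi(0)}{L^2}+\norm{(\p_t-i\De+A\cdot\nabla)\psi}{L^1L^2}\big).
\end{multline*}
\end{corollary}

\subsection{The method}

We measure the part of $u$ at frequency $2^j$ in $L^2_{t,x}$ against a weight $W_j$, where $W_j^2$ is a smooth majorant of $2^j|A_{\le j-4}|/\ve$. Two facts about the \emph{free} equation are then needed.

The first is a smoothing estimate with the weight $W_j$, which follows from a Morawetz identity. The second is that a forcing term $W_jg$ with $g\in L^2_{t,x}$ produces a solution in every Strichartz space. The Christ--Kiselev lemma \cite{CK} would give this for $q>2$, but not at the endpoint. Instead, we combine the retarded and advanced solutions into one family $U(t)$, for which $U(t)U(s)^*$ is the free propagator minus a single Born term. That term has an explicit kernel, and one integration by parts bounds it. The Keel--Tao theorem then applies directly.

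The overall scheme is closest to that of \cite{GST}. There the weights are centered at the origin, and the endpoint comes from an estimate of Ionescu--Kenig \cite{IK}. Integrating the potential along rays goes back to Mizohata \cite{Miz} and Doi \cite{Doi}, and it also gives the phase in \cite{St}. Fine frequency decompositions adapted to the potential appear in \cite{St} and in Bejenaru--Tataru \cite{BT}. The formula for the Born term is the computation behind the cancellation lemma of Journ\'e--Soffer--Sogge \cite{JSS}. Our family $U(t)$ is a dilation of Naimark type. We have not seen its use in Proposition \ref{prop:dil} elsewhere.

The paper is arranged as follows. Section \ref{sec:2} collects the tools. Section \ref{sec:3} reduces Theorem \ref{theo:1} to a lemma on the free equation. Sections \ref{sec:4} and \ref{sec:5} establish the two facts above, and with them the lemma. The Appendix contains a standard commutator estimate and the deduction of Corollary \ref{cor:1}.

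\section{Preliminaries}\label{sec:2}

\subsection{Fourier transform and Littlewood--Paley projections}

Let $\hat g(\xi)=\int g(x)e^{-ix\cdot\xi}dx$ and $D=-i\nabla$. The \emph{spectrum} of a function is the support of its Fourier transform in $x$. Fix a smooth, real, radial $\chi$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Put
\[
P_{\le k}=\chi(2^{-k}D),\quad P_k=P_{\le k}-P_{\le k-1},\quad S_k=P_{\le k+2}-P_{\le k-3},
\]
and write $u_k=P_ku$. The symbol of $S_k$ equals $1$ for $2^{k-2}\le|\xi|\le2^{k+2}$ and is supported in $2^{k-3}\le|\xi|\le2^{k+3}$. In particular, $S_kP_k=P_k$. Another normalization of the projections changes the norms in the Introduction only by constant factors.

For admissible $(q,r)$, the Littlewood--Paley and Minkowski inequalities give
\begin{equation}\label{eq:LP}
\norm{u}{L^qL^r}^2\lesssim\sum_k\norm{u_k}{L^qL^r}^2,\qquad
\sum_k\norm{F_k}{L^{q'}L^{r'}}^2\lesssim\norm{F}{L^{q'}L^{r'}}^2.
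\end{equation}
Implicit constants depend only on $n$ and on the exponents involved.

Take a nonzero Schwartz function $\zeta$ with spectrum in $|\xi|\le1/2$, and set
\[
\kappa=|\zeta|^2*\jb{x}^{-n-1},\qquad \kappa_k(x)=2^{kn}\kappa(2^kx).
\]
Then $\kappa\sim\jb{x}^{-n-1}$, and $\kappa_k$ has spectrum in $|\xi|\le2^k$. If $g$ has spectrum in $|\xi|\le2^{k+1}$, then $g=P_{\le k+1}g$, and so
\begin{equation}\label{eq:maj}
|g|\lesssim\kappa_k*|g|.
\end{equation}

\subsection{Integrals along rays}

Let $g$ have spectrum in $|\xi|\le2^{k+1}$, and let $|g|_\theta<\infty$. By \eqref{eq:maj} and Cauchy--Schwarz, the integrals of $|g|$ over lines parallel to $\theta$ are uniformly bounded. Hence
\[
J_\theta g(x)=\int_{-\infty}^0g(x+\rho\theta)\,d\rho
\]
is bounded, has spectrum in the same ball, and satisfies $\theta\cdot\nabla J_\theta g=g$. On bounded functions with spectrum in this ball, $e^{ih\De}$ acts by convolution with a Schwartz function. For such functions, put
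\[
\norm{g}{*}=\sup_{h\in\R}\norm{e^{ih\De}g}{L^\infty}.
\]
Bernstein's inequality gives $\norm{\nabla g}{*}\lesssim2^k\norm{g}{*}$.

\begin{lemma}\label{le:ray}
If $g$ has spectrum in $|\xi|\le2^{k+1}$, then $\norm{J_\theta g}{*}\lesssim2^{k(n-1)/2}|g|_\theta$.
\end{lemma}

\begin{proof}
Rotate so that $\theta=e_1$, and write $x=(x_1,x')$. Then $J_\theta$ is convolution in $x_1$ with $1_{(0,\infty)}$. For $h\ne0$, the function $E_h=e^{ih\p_1^2}1_{(0,\infty)}$ is the Fresnel integral
\[
E_h(x_1)=(4\pi ih)^{-1/2}\int_{-\infty}^{x_1}e^{i\rho^2/4h}\,d\rho.
\]
By scaling, $E_h$ is bounded uniformly in $h$. Now $e^{ih\De}J_\theta g=e^{ih\De_{x'}}G$, where
\[
G(x_1,x')=\int E_h(x_1-\rho)\,g(\rho,x')\,d\rho.
\]
For each $x_1$, the function $G(x_1,\cdot)$ has spectrum in $|\xi'|\le2^{k+1}$ and $L^2$ norm $O(|g|_\theta)$. Both properties are preserved by $e^{ih\De_{x'}}$. Bernstein's inequality in $\R^{n-1}$ finishes the proof.
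\end{proof}

Now let $b(t,x)$ have spectrum in $|\xi|\le2^{k+1}$, with $[b]_k<\infty$. Set $\si=J_\theta b$. Since $\si(t)=-\int_t^\infty\p_t\si$, Lemma \ref{le:ray} gives, uniformly in $\theta$,
\begin{equation}\label{eq:sigma}
\sup_t\norm{\si(t)}{*}+\int_0^\infty\big(4^k\norm{\si(t)}{*}+\norm{\p_t\si(t)}{*}\big)\,dt\lesssim[b]_k.
\end{equation}
Since $b=\theta\cdot\nabla\si$, we also have
\begin{equation}\label{eq:b}
2^{-k}\norm{b}{L^\infty L^\infty}+2^k\norm{b}{L^1L^\infty}\lesssim[b]_k.
\end{equation}

\subsection{The Keel--Tao theorem}

We use \cite[Theorem 1.2]{KT} in the following form.

\begin{proposition}[Keel--Tao]\label{prop:KT}
Let $H$ be a Hilbert space, and let $U(t):H\to L^2(\rn)$, $t\in\R$, satisfy
\[
\norm{U(t)}{H\to L^2}\le C_0,\qquad \norm{U(t)U(s)^*}{L^1\to L^\infty}\le C_0|t-s|^{-n/2}.
\]
Then, for admissible $(q,r)$ and $(\tilde q,\tilde r)$,
\begin{gather*}
\norm{U(t)f}{L^qL^r}\le C\norm{f}{H},\\
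\Big\|\int_{s<t}U(t)U(s)^*G(s)\,ds\Big\|_{L^qL^r}\le C\norm{G}{L^{\tilde q'}L^{\tilde r'}},
\end{gather*}
where $C$ depends only on $C_0$, $n$ and the exponents.
\end{proposition}

\section{Proof of Theorem \ref{theo:1}}\label{sec:3}

It suffices to work on $I=[0,T]$, with constants independent of $T$. From now on, mixed norms are taken over $I\times\rn$. The Duhamel operator and its adjoint are
\[
\cd G(t)=\int_0^te^{i(t-\tau)\De}G(\tau)\,d\tau,\qquad
\cd^*G(t)=\int_t^Te^{i(t-\tau)\De}G(\tau)\,d\tau.
\]

\subsection{The weights}

Choose $\delta_k>0$ with $\delta_k[e^{-t-|x|^2}]_k\le2^{-|k|}$, and define
\[
w_k=\kappa_k*\big(\ve^{-1}|A_k|+\delta_ke^{-t-|x|^2}\big),\qquad a_k=[w_k]_k.
\]
The Gaussian only serves to make $w_k$ strictly positive. The spectrum of $w_k$ lies in $|\xi|\le2^k$. We have $|\p_t|A_k||\le|\p_tA_k|$, and $|\cdot|_\theta$ is translation invariant. Together with \eqref{eq:maj}, this gives
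\begin{equation}\label{eq:w}
\sum_ka_k\lesssim1,\qquad |A_k|\lesssim\ve w_k.
\end{equation}

For a positive weight $\omega(t,x)$, write $\norm{v}{\omega}=\norm{\omega^{1/2}v}{L^2L^2}$. Call $\omega$ \emph{$k$-tempered} if
\[
\omega(t,x)\le C_n\jb{2^k(x-y)}^{n+1}\omega(t,y).
\]
This property is preserved by sums, by reciprocals, and by increasing $k$. The weight $w_k$ is $k$-tempered, because $\kappa\sim\jb{x}^{-n-1}$. For any $k$-tempered $\omega$,
\begin{equation}\label{eq:temp}
\big(2^{kn}\jb{2^k\,\cdot\,}^{-2n-2}\big)*\omega\lesssim\omega.
\end{equation}
By Cauchy--Schwarz, $S_k$ and $2^{-k}\nabla S_k$ are therefore bounded in the norm $\norm{\cdot}{\omega}$.

Finally, let
\[
W_j=\Big(2^j\sum_{k\le j-4}w_k\Big)^{1/2}.
\]
The weight $W_j^2$ is $j$-tempered. By \eqref{eq:b}, it is bounded for each $j$. The proof rests on the following lemma, which is proved in Sections \ref{sec:4} and \ref{sec:5}.

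\begin{lemma}\label{le:free}
Let $v=S_j\big(e^{it\De}f+\cd G+\cd(W_jg)\big)$. For admissible $(q,r)$ and $(\tilde q,\tilde r)$,
\[
\norm{v}{L^qL^r}+\norm{W_jv}{L^2L^2}\lesssim\norm{f}{L^2}+\norm{G}{L^{\tilde q'}L^{\tilde r'}}+\norm{g}{L^2L^2}.
\]
\end{lemma}

\subsection{Littlewood--Paley reduction}

By \eqref{eq:b}, both $A$ and $\nabla A$ belong to $L^1L^\infty$ on $I$. So $A\cdot\nabla u\in L^1H^{-1}$ for $u\in C(I;L^2)$, and \eqref{eq:main} is equivalent to
\[
u=u^0-\ck u,\qquad u^0=e^{it\De}f+\cd F,\qquad \ck u=\cd(A\cdot\nabla u).
\]
For any $u\in C(I;L^2)$, write
\[
P_j(A\cdot\nabla u)=A_{\le j-4}\cdot\nabla u_j+E_ju,\qquad A_{\le j-4}=\sum_{k\le j-4}A_k.
\]
The error term loses no derivative. We show in the Appendix that
\begin{equation}\label{eq:err}
\Big(\sum_j\norm{E_ju}{L^1L^2}^2\Big)^{1/2}\lesssim\ve\norm{u}{L^\infty L^2}.
\end{equation}
Write the main term as $W_jg_j$. By \eqref{eq:w}, $|g_j|\lesssim\ve W_j|2^{-j}\nabla S_ju_j|$. Hence $\norm{g_j}{L^2L^2}\lesssim\ve\norm{W_ju_j}{L^2L^2}$. Lemma \ref{le:free} now gives
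\begin{align}
\norm{P_j\ck u}{L^qL^r}+\norm{W_jP_j\ck u}{L^2L^2}&\lesssim\ve\norm{W_ju_j}{L^2L^2}+\norm{E_ju}{L^1L^2},\label{eq:K}\\
\norm{u^0_j}{L^qL^r}+\norm{W_ju^0_j}{L^2L^2}&\lesssim\norm{f_j}{L^2}+\norm{F_j}{L^{\tilde q'}L^{\tilde r'}}.\label{eq:u0}
\end{align}

\subsection{Existence, uniqueness and the estimates}

Let $X$ be the Banach space of those $u\in C(I;L^2)$ for which
\[
\norm{u}{X}^2=\sum_j\big(\norm{u_j}{L^\infty L^2}^2+\norm{W_ju_j}{L^2L^2}^2\big)<\infty.
\]
Take $(q,r)=(\infty,2)$ in \eqref{eq:K} and \eqref{eq:u0}, and square sum in $j$, using \eqref{eq:LP} and \eqref{eq:err}. We obtain
\[
\norm{\ck u}{X}\le C_n\ve\norm{u}{X},\qquad
\norm{u^0}{X}\lesssim\norm{f}{L^2}+\norm{F}{L^{\tilde q'}L^{\tilde r'}}.
\]
Here $\ck u$ and $u^0$ are continuous in time, since their Littlewood--Paley series have continuous terms and converge in $L^\infty L^2$.

For small $\ve$, the Neumann series produces a solution $u\in X$ with $\norm{u}{X}\le2\norm{u^0}{X}$. Square summing \eqref{eq:K} and \eqref{eq:u0} for a general pair $(q,r)$, and using \eqref{eq:LP}, gives \eqref{eq:str}. For $n\ge3$, H\"older's inequality between $(\infty,2)$ and $(2,2n/(n-2))$ makes the constant independent of $(q,r)$.

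For uniqueness, suppose that $u\in C(I;L^2)$ and $u=-\ck u$. Since $W_j$ is bounded, $\norm{W_ju_j}{L^2L^2}$ is finite and can be absorbed in \eqref{eq:K}. Thus $\norm{u_j}{L^\infty L^2}\lesssim\norm{E_ju}{L^1L^2}$. By \eqref{eq:err}, $\norm{u}{L^\infty L^2}\lesssim\ve\norm{u}{L^\infty L^2}$, so $u=0$. \qed

\section{Weighted $L^2$ estimates for the free equation}\label{sec:4}

\begin{lemma}\label{le:smooth}
We have
\begin{align}
\norm{W_jS_je^{it\De}f}{L^2L^2}&\lesssim\norm{f}{L^2},\label{eq:s1}\\
\norm{W_jS_j\cd(W_jg)}{L^2L^2}&\lesssim\norm{g}{L^2L^2}.\label{eq:s2}
\end{align}
\end{lemma}

Let $v\in C(I;L^2)$ solve $\p_tv-i\De v=G$, with $G\in L^2L^2$, and let $t_0\in I$. Suppose that the spectrum of $v$ lies in $2^{j-3}\le|\xi|\le2^{j+3}$. We first show that
\begin{equation}\label{eq:key}
2^j\norm{v}{w_k}^2\lesssim a_k\big(\norm{v(t_0)}{L^2}^2+\norm{v}{w_l}\norm{G}{1/w_l}\big)
\qquad\text{for }l\le k\le j-4.
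\end{equation}

\subsection{A Morawetz identity}

Assume for the moment that the spectrum of $v$ lies in a ball $|\xi-\xi_0|\le2^k$ with $\xi_0\neq0$. Let $\si=J_\theta w_k$, where $\theta=\xi_0/|\xi_0|$. We have
\[
\p_t|v|^2+2\nabla\cdot\operatorname{Im}(\bar v\nabla v)=2\operatorname{Re}(\bar vG),
\qquad \xi_0\cdot\nabla\si=|\xi_0|w_k.
\]
It follows that
\begin{align*}
\frac{d}{dt}\int\si|v|^2={}&2|\xi_0|\int w_k|v|^2+\int\p_t\si\,|v|^2\\
&+2\operatorname{Im}\int\bar v\,\nabla\si\cdot(\nabla-i\xi_0)v+2\operatorname{Re}\int\si\bar vG.
\end{align*}
The third term on the right is $O(4^k\norm{\si}{L^\infty}\norm{v}{L^2}^2)$. Integrate over $I$, and use \eqref{eq:sigma} together with the energy inequality
\[
\norm{v}{L^\infty L^2}^2\le\norm{v(t_0)}{L^2}^2+2\norm{vG}{L^1L^1}.
\]
The result is
\begin{equation}\label{eq:mor}
|\xi_0|\,\norm{v}{w_k}^2\lesssim a_k\big(\norm{v(t_0)}{L^2}^2+\norm{vG}{L^1L^1}\big).
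\end{equation}

\subsection{Proof of \eqref{eq:key}}

Choose a smooth $\phi$, supported in the unit ball, whose translates by $\nu\in n^{-1}\Z^n$ sum to $1$. Put $v^\nu=\phi(2^{-k}D-\nu)v$, and define $G^\nu$ in the same way. The spectrum of $w_k$ lies in $|\xi|\le2^k$, so $\int w_kv^\nu\overline{v^{\nu'}}\,dx=0$ when $|\nu-\nu'|>3$. Therefore
\begin{equation}\label{eq:o1}
\norm{v}{w_k}^2\lesssim\sum_\nu\norm{v^\nu}{w_k}^2.
\end{equation}
In the other direction, for every $k$-tempered $\omega$ and every function $v$,
\begin{equation}\label{eq:o2}
\sum_\nu\norm{v^\nu}{\omega}^2\lesssim\norm{v}{\omega}^2.
\end{equation}
To see this, rescale to $k=0$, so that $v^\nu(x)=\int e^{i\nu\cdot z}\check\phi(z)v(x-z)\,dz$. Split this integral over cubes of side $2\pi n$, and apply Bessel's inequality on each cube. The rapid decay of $\check\phi$ gives
\[
\sum_\nu|v^\nu(x)|^2\lesssim\int\jb{z}^{-2n-2}|v(x-z)|^2\,dz,
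\]
and \eqref{eq:o2} follows from \eqref{eq:temp}.

Now apply \eqref{eq:mor} to each nonzero $v^\nu$, with $\xi_0=2^k\nu$. Here $|\xi_0|\ge2^{j-4}$, since $k\le j-4$. Sum in $\nu$ by \eqref{eq:o1}. The weights $w_l$ and $1/w_l$ are $k$-tempered, so Cauchy--Schwarz and \eqref{eq:o2} give
\[
\sum_\nu\norm{v^\nu G^\nu}{L^1L^1}\lesssim\norm{v}{w_l}\norm{G}{1/w_l}.
\]
This proves \eqref{eq:key}.

\subsection{Proof of Lemma \ref{le:smooth}}

Taking $G=0$ in \eqref{eq:key} and summing in $k$ gives \eqref{eq:s1}.

Next, let $\norm{G}{1/w_l}<\infty$ for some $l\le j-4$. Let $v$ be either $S_j\cd G$ or $S_j\cd^*G$. Then $v$ vanishes at one end of $I$, and its forcing term is $\pm S_jG$. Recall that $\norm{S_jG}{1/w_l}\lesssim\norm{G}{1/w_l}$. Since $w_l$ is bounded, $G\in L^2L^2$ and $\norm{v}{w_l}<\infty$. The case $k=l$ of \eqref{eq:key} therefore gives $2^j\norm{v}{w_l}\lesssim a_l\norm{G}{1/w_l}$. Substituting this back into \eqref{eq:key}, we get
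\begin{equation}\label{eq:kl}
2^j\norm{v}{w_k}\lesssim\sqrt{a_ka_l}\,\norm{G}{1/w_l}
\end{equation}
for $l\le k\le j-4$. The operators $S_j\cd$ and $S_j\cd^*$ are adjoint to each other. So, by duality, \eqref{eq:kl} holds for all $k,l\le j-4$.

Finally, write $W_jg=\sum_{l\le j-4}G_{(l)}$ with $G_{(l)}=2^jw_lg/W_j$. Then
\[
\sum_l\norm{G_{(l)}}{1/w_l}^2=2^j\norm{g}{L^2L^2}^2.
\]
By \eqref{eq:kl}, Cauchy--Schwarz and $\sum_la_l\lesssim1$,
\[
2^j\norm{S_j\cd(W_jg)}{w_k}^2\lesssim2^{-j}a_k\Big(\sum_l\sqrt{a_l}\,\norm{G_{(l)}}{1/w_l}\Big)^2\lesssim a_k\norm{g}{L^2L^2}^2.
\]
Summing over $k\le j-4$ gives \eqref{eq:s2}. \qed

\section{$L^qL^r$ estimates for the Duhamel term}\label{sec:5}

\subsection{Reduction to the first Born term}

\begin{proposition}\label{prop:dil}
Let $B(\tau)$, $\tau\in I$, be a bounded, strongly measurable family of operators on $L^2(\rn)$. Put
\[
\Gamma_{s,t}=\int_s^te^{-i\tau\De}B(\tau)^*B(\tau)e^{i\tau\De}\,d\tau.
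\]
Suppose that $\norm{\Gamma_{0,T}}{L^2\to L^2}\le M$, and that
\begin{equation}\label{eq:hyp}
\norm{e^{it\De}\Gamma_{s,t}e^{-is\De}}{L^1\to L^\infty}\le M(t-s)^{-n/2}\qquad\text{for }0\le s<t\le T.
\end{equation}
Then, for admissible $(q,r)$,
\[
\norm{\cd(B^*g)}{L^qL^r}+\norm{\cd^*(B^*g)}{L^qL^r}\lesssim M^{1/2}\norm{g}{L^2L^2}.
\]
\end{proposition}

\begin{proof}
Normalize $M=1$, so that $0\le\Gamma_{0,T}\le1$. On the Hilbert space $H=L^2L^2\oplus L^2L^2\oplus L^2$, define for $t\in I$
\[
U(t)(g_1,g_2,f)=\cd(B^*g_1)(t)+\cd^*(B^*g_2)(t)+e^{it\De}(1-\Gamma_{0,T})^{1/2}f.
\]
Let $U(t)=0$ for $t\notin I$. For $s\in I$, the three components of $U(s)^*\varphi$ are
\[
1_{\tau<s}B(\tau)e^{i(\tau-s)\De}\varphi,\qquad
1_{\tau>s}B(\tau)e^{i(\tau-s)\De}\varphi,\qquad
(1-\Gamma_{0,T})^{1/2}e^{-is\De}\varphi.
\]
Hence, for $s\le t$ in $I$,
\begin{align*}
U(t)U(s)^*&=e^{it\De}\big(\Gamma_{0,s}+\Gamma_{t,T}+1-\Gamma_{0,T}\big)e^{-is\De}\\
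&=e^{i(t-s)\De}-e^{it\De}\Gamma_{s,t}e^{-is\De}.
\end{align*}
Taking $s=t$ shows that $\norm{U(t)}{H\to L^2}=1$. For $s<t$, the dispersive bound in Proposition \ref{prop:KT} follows from \eqref{eq:hyp} and the free dispersive estimate. For $s>t$, take adjoints. Now apply Proposition \ref{prop:KT} to the vectors $(g,0,0)$ and $(0,g,0)$.
\end{proof}

\subsection{The dispersive estimate}

\begin{lemma}\label{le:born}
Let $b(t,x)$ be a scalar function with spectrum in $|\xi|\le2^k$ and $[b]_k<\infty$. For $0\le s<t$ and Schwartz $\varphi$,
\[
\Big\|\int_s^te^{i(t-\tau)\De}\,b(\tau)\nabla e^{i(\tau-s)\De}\varphi\,d\tau\Big\|_{L^\infty}
\lesssim[b]_k\,(t-s)^{-n/2}\norm{\varphi}{L^1}.
\]
\end{lemma}

\begin{proof}
Let $K(x)=(4\pi i(t-s))^{-n/2}e^{i|x|^2/4(t-s)}$ be the kernel of $e^{i(t-s)\De}$. For $x\ne y$, set
\[
V=\frac{x-y}{t-s},\qquad \gamma(\tau)=y+(\tau-s)V,\qquad h(\tau)=\frac{(t-\tau)(\tau-s)}{t-s}.
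\]
By Galilean invariance, for $\eta\in\rn$ the operator $e^{i(t-\tau)\De}e^{i\eta\cdot x}e^{i(\tau-s)\De}$ has the kernel
\[
e^{i\eta\cdot x-i(t-\tau)|\eta|^2}K\big(x-y-2(t-\tau)\eta\big)
=K(x-y)\,e^{i\eta\cdot\gamma(\tau)-ih(\tau)|\eta|^2}.
\]
Bernstein's inequality in $x_1$ gives $\norm{b(\tau)}{L^2}\lesssim2^{k/2}|b(\tau)|_{e_1}$. So $\hat b(\tau)$ is integrable, and we may superpose these kernels. Thus $e^{i(t-\tau)\De}b(\tau)e^{i(\tau-s)\De}$ has the kernel $K(x-y)\,\tilde b(\tau)$, where for any function $g(t,x)$ we write
\[
\tilde g(\tau)=\big(e^{ih(\tau)\De}g(\tau)\big)(\gamma(\tau)).
\]
Apply this to $\nabla\varphi$ and integrate by parts in $y$. The operator in the lemma then has the kernel
\begin{equation}\label{eq:ker}
K(x-y)\Big(\frac{iV}{2}\int_s^t\tilde b(\tau)\,d\tau-\int_s^t\frac{t-\tau}{t-s}\,\widetilde{\nabla b}(\tau)\,d\tau\Big).
\end{equation}

Let $\si=J_\theta b$ with $\theta=V/|V|$. Since $\norm{\nabla b}{*}\lesssim4^k\norm{\si}{*}$, the second integral in \eqref{eq:ker} is $O([b]_k)$ by \eqref{eq:sigma}. For the first, $V\cdot\nabla\si=|V|b$ and the chain rule give
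\[
|V|\,\tilde b=\frac{d}{d\tau}\tilde\si-ih'\,\widetilde{\De\si}-\widetilde{\p_t\si}.
\]
As $|h'|\le1$ on $[s,t]$, another application of \eqref{eq:sigma} yields
\[
|V|\,\Big|\int_s^t\tilde b\,d\tau\Big|\lesssim\sup_\tau\norm{\si(\tau)}{*}+\int_s^t\big(4^k\norm{\si}{*}+\norm{\p_t\si}{*}\big)\,d\tau\lesssim[b]_k.
\]
So the kernel \eqref{eq:ker} is $O([b]_k(t-s)^{-n/2})$.
\end{proof}

\subsection{Proof of Lemma \ref{le:free}}

We apply Proposition \ref{prop:dil} with $B(\tau)=W_j(\tau)S_j$. The bound $\norm{\Gamma_{0,T}}{L^2\to L^2}\lesssim1$ is \eqref{eq:s1}. To check \eqref{eq:hyp}, write
\[
2^jS_j=\sum_{m=1}^n\p_mR_m,\qquad R_m=2^j\p_m\De^{-1}S_j.
\]
The kernels of $S_j$ and $R_m$ have $L^1$ norms independent of $j$. Moreover,
\[
e^{it\De}\Gamma_{s,t}e^{-is\De}=\sum_{k\le j-4}\sum_{m=1}^nS_j\Big(\int_s^te^{i(t-\tau)\De}w_k(\tau)\p_me^{i(\tau-s)\De}\,d\tau\Big)R_m.
\]
By Lemma \ref{le:born}, \eqref{eq:hyp} holds with $M\lesssim\sum_ka_k\lesssim1$. We conclude that
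\[
\norm{S_j\cd(W_jg)}{L^qL^r}\lesssim\norm{g}{L^2L^2},\qquad
\norm{S_j\cd^*(W_jg)}{L^{\tilde q}L^{\tilde r}}\lesssim\norm{g}{L^2L^2}.
\]
The dual of the second inequality is
\[
\norm{W_jS_j\cd G}{L^2L^2}\lesssim\norm{G}{L^{\tilde q'}L^{\tilde r'}}.
\]
Lemma \ref{le:free} consists of six bounds, and we have just proved two of them. Two more are \eqref{eq:s1} and \eqref{eq:s2}. The last two are Proposition \ref{prop:KT} for $U(t)=e^{it\De}$. \qed

\section{Appendix}

\subsection{Proof of \eqref{eq:err}}

Fix $t$, and consider the contribution of a single $A_k$ to $E_ju$. For $j\ge k+4$, it equals $[P_j,A_k]\cdot\nabla S_ju$. The mean value theorem, applied to the kernel of the commutator, bounds its $L^2$ norm by
\[
C2^{-j}\norm{\nabla A_k}{L^\infty}\norm{\nabla S_ju}{L^2}\lesssim2^k\norm{A_k}{L^\infty}\norm{S_ju}{L^2}.
\]
For $j\le k+3$, the contribution equals $P_j(A_k\cdot\nabla P_{\le k+5}u)$, and
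\[
\norm{A_k\cdot\nabla P_{\le k+5}u}{L^2}\lesssim2^k\norm{A_k}{L^\infty}\norm{u}{L^2}.
\]
Square summing in $j$, and then summing in $k$, we obtain
\[
\Big(\sum_j\norm{E_ju(t)}{L^2}^2\Big)^{1/2}\lesssim\sum_k2^k\norm{A_k(t)}{L^\infty}\norm{u(t)}{L^2}.
\]
Integrate in $t$, and use Minkowski's inequality and \eqref{eq:b}. \qed

\subsection{Proof of Corollary \ref{cor:1}}

The only point to address is that $A$ may differ from $\sum_kA_k$. By \eqref{eq:b}, $\norm{A_k}{L^2L^\infty}\lesssim[A_k]_k$. Hence $A-\sum_kA_k$ lies in $L^2L^\infty$ and has spectrum in $\{0\}$. It is therefore a real function $c(t)$ of time alone, with $\norm{c}{L^2}\lesssim1$.

Let $z(t)=\int_0^tc$. The substitution $u\mapsto u(t,x+z(t))$ commutes with $P_k$ and preserves all the norms in \eqref{eq:str}. It turns \eqref{eq:main} into the same equation with the potential
\[
A'=\sum_kA_k(t,x+z(t)).
\]
The time derivative of $A'_k$ contains the additional term $c\cdot\nabla A_k$. We have $|\nabla A_k|_\theta\lesssim2^k|A_k|_\theta$ and $\sup_t|A_k|_\theta\le\int_0^\infty|\p_tA_k|_\theta\,dt$. By Cauchy--Schwarz,
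\[
\int_0^\infty|c\cdot\nabla A_k|_\theta\,dt\lesssim\norm{c}{L^2}\Big(\int_0^\infty4^k|A_k|_\theta\,dt\Big)^{1/2}\Big(\int_0^\infty|\p_tA_k|_\theta\,dt\Big)^{1/2}.
\]
Thus $\norm{A'}{Y}\lesssim\norm{A}{Y}$, and Theorem \ref{theo:1} applies. The estimate for $\psi$ follows by uniqueness, on taking $f=\psi(0)$ and $F=(\p_t-i\De+A\cdot\nabla)\psi$. \qed

\end{document}
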